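\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\idn}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Quantum Shannon-McMillan Theorem\\ Directly from Extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Shannon-McMillan theorem for ergodic quantum spin
systems on $\Z^\nu$. It uses subadditivity and concavity of the von Neumann
entropy, and the definition of an ergodic state as an extreme point. It needs
no ergodic theorem, no ergodic decomposition and no variational principle.
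\end{abstract}

\section{Introduction}

For an ergodic process over a finite alphabet with entropy rate $h$, nearly all
the probability on a large box of volume $v$ sits on about $e^{vh}$
configurations, each of probability about $e^{-vh}$. This is the
Shannon-McMillan theorem \cite{mcmillan}, or \textsl{asymptotic equipartition
property}, and it explains why $h$ is the optimal rate in source coding. The
quantum theorem says the same about the eigenvalues of the local density
operators of an ergodic spin system, with the mean von Neumann entropy $s$ in
place of $h$.

Jozsa and Schumacher \cite{jozsa} treated independent quantum sources. Hiai and
Petz \cite{hiaipetz} bounded the dimension of a typical subspace for completely
ergodic states, and Neshveyev and St\o rmer \cite{ns} dealt with tracial states
of certain asymptotically abelian systems.

The theorem for all ergodic states on $\Z^\nu$ is due to Bjelakovi\'c, Kr\"uger,
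Siegmund-Schultze and Szko\l a \cite{bkss}. They decompose the state into
components that are ergodic for a sublattice, control the entropies of these
components, restrict them to abelian subalgebras, and apply the classical
theorem. The extension to relative entropy in \cite{bs} also relies on the
classical theorem.

The simplest earlier proof known to us is that of Ogata \cite{ogata}, which
avoids this reduction. It also covers a class of AF systems that we do not
consider. From the variational principle and Legendre duality she obtains a
local observable whose pressure nearly realizes $s$. The mean ergodic theorem
shows that the averages of this observable concentrate. The pressure bounds the
rank of the resulting projector, and Ky Fan's theorem transfers the bound to the
density operator. This controls the small eigenvalues, and a second estimate
handles the large ones.

Our proof needs no auxiliary observable and none of the theorems just named. The
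idea is as follows. Suppose that the eigenvalues below $e^{-v(s+\delta)}$ keep a
total weight of at least $c>0$ on arbitrarily large boxes. Delete all other
eigenvalues and normalize. The new state has entropy at least $s+\delta-o(1)$
per site, and on the box it is dominated by $c^{-1}$ times the original state.
Two observations show that this is impossible:

a) The translation averages of such dominated states converge to the original
state. Indeed, every limit point is invariant and still dominated, and the
original state is extremal.

b) Up to a boundary term, the entropy per site of a state on a large box is at
most that of its translation average on a fixed cube. By a), it is therefore at
most $s+o(1)$.

Applied to the eigenvalues below $e^{-vs}$, this argument yields convergence in
the mean, so both tails are handled at once.

The separate devices have a history. Conditioning on an event of positive
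probability and then bounding the entropy block by block is the change of
measure method for strong converses in classical information theory; see Tyagi
and Watanabe \cite{tw}, who credit Gu and Effros. Observation b) is the standard
tiling estimate, familiar from Misiurewicz's proof of the variational principle
\cite{mis}. That one tail and the mean together control the other tail is used
in both \cite{bkss} and \cite{ogata}. The state conditioned on a spectral tail
also occurs in \cite{ogata}, to estimate a tail already known to be improbable.
Our contribution is to apply extremality to this conditioned state, which shows
directly that the tail is improbable.

\section{The Main Results}

Let $\A$ be a finite dimensional $C^*$-algebra. We realize it as a block
diagonal algebra of $d\times d$ matrices, with each simple summand occurring
once. For finite $\Lambda\subset\Z^\nu$ put
$\A_\Lambda=\bigotimes_{x\in\Lambda}\A$. The matrix trace $\tr$ on $\A_\Lambda$
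equals $1$ on minimal projectors. The quasilocal algebra $\A^\infty$ is the norm
closure of the union of the $\A_\Lambda$. The translation by $x$ acts on it as
an automorphism $T(x)$, which maps $\A_\Lambda$ onto $\A_{x+\Lambda}$. A state
$\Psi$ on $\A^\infty$ is \textsl{invariant} if $\Psi\circ T(x)=\Psi$ for all
$x$. It is \textsl{ergodic} if it is an extreme point of the set of invariant
states.

For $\n\in\N^\nu$ let $\Lambda(\n)=\prod_{j=1}^\nu\{0,\dots,n_j-1\}$ and
$|\n|=|\Lambda(\n)|$. By $\n\to\infty$ we mean $\min_j n_j\to\infty$. For finite
sets $\Lambda\ne\emptyset$ and $F$ define the boundary fraction
\[
b(\Lambda,F)=\frac{|\{x\in\Lambda:\ x+F\not\subset\Lambda\}|}{|\Lambda|}.
\]
For fixed $F$ we have $b(\Lambda(\n),F)\to0$ as $\n\to\infty$.

The restriction of a state $\Phi$ to $\A_\Lambda$ is written $\Phi^{(\Lambda)}$.
If $D\in\A_\Lambda$ is its density operator, its entropy is
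$S(\Phi^{(\Lambda)})=S(D)=-\tr D\log D$. We use the following textbook
properties \cite[Chapter 11]{nc}:
\begin{itemize}
\item $0\le S(\Phi^{(\Lambda)})\le|\Lambda|\log d$;
\item $S(\Phi^{(\Lambda\cup\Lambda')})\le
S(\Phi^{(\Lambda)})+S(\Phi^{(\Lambda')})$ for disjoint $\Lambda,\Lambda'$;
\item $S$ is concave and continuous on the states of $\A_\Lambda$.
\end{itemize}
The mean entropy of an invariant state $\Psi$ is the limit (see \cite{ruelle})
\[
s(\Psi)=\lim_{\n\to\infty}\frac{S(\Psi^{(\Lambda(\n))})}{|\n|}.
\]

\begin{theorem}[Quantum Shannon-McMillan Theorem \cite{bkss}]\label{main}
Let $\Psi$ be ergodic, $s=s(\Psi)$ and $\delta>0$. There is
$\mathbf N_\delta\in\N^\nu$ such that, whenever
$\Lambda(\n)\supseteq\Lambda(\mathbf N_\delta)$, the algebra $\A_{\Lambda(\n)}$
contains an orthogonal projector $p=p_\n(\delta)$ with these properties:
\begin{enumerate}
\item $\Psi(p)\ge1-\delta$;
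\item $e^{-|\n|(s+\delta)}<\Psi(q)<e^{-|\n|(s-\delta)}$ for every minimal
projector $q\neq0$ of $\A_{\Lambda(\n)}$ with $q\le p$;
\item $e^{|\n|(s-\delta)}<\tr p<e^{|\n|(s+\delta)}$.
\end{enumerate}
\end{theorem}

The projector $p$ will be a spectral projector of the density operator $D_\n$ of
$\Psi^{(\Lambda(\n))}$. Write
\[
D_\n=\sum_i\lambda_iq_i,\qquad \xi_i=-\frac1{|\n|}\log\lambda_i-s,
\]
where the $q_i$ are mutually orthogonal minimal projectors of $\A_{\Lambda(\n)}$
and only eigenvalues $\lambda_i>0$ are listed. Their dependence on $\n$ is
suppressed. We derive the theorem from the following statement of convergence in
the mean.

\begin{proposition}\label{mean}
If $\Psi$ is ergodic, then $\sum_i\lambda_i|\xi_i|\to0$ as $\n\to\infty$.
\end{proposition}

The formulation used in data compression, also from \cite{bkss}, is a quick
consequence. For $0<\eps<1$ let $\beta_{\eps,\n}$ be the least value of
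$\log\tr q$ among projectors $q\in\A_{\Lambda(\n)}$ with $\Psi(q)\ge1-\eps$.

\begin{corollary}\label{beta}
If $\Psi$ is ergodic and $0<\eps<1$, then $\beta_{\eps,\n}/|\n|\to s(\Psi)$ as
$\n\to\infty$.
\end{corollary}

\section{Proofs of the Main Results}

Lemma \ref{tile} is the tiling estimate. Lemma \ref{dom} combines it with
extremality, and is the only step in which ergodicity enters. The proposition
follows by conditioning, and the theorem by Markov's inequality.

\begin{lemma}\label{tile}
Let $\Phi$ be any state on $\A^\infty$, let $\Lambda$ be a box, and let
$Q=\{0,\dots,l-1\}^\nu$. Put
$\bar\Phi=|\Lambda|^{-1}\sum_{x\in\Lambda}\Phi\circ T(x)$. Then
\begin{equation}\label{eq:tile}
\frac{S(\Phi^{(\Lambda)})}{|\Lambda|}\le
\frac{S(\bar\Phi^{(Q)})}{|Q|}+b(\Lambda,Q)\log d .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tile}]
Split $\Lambda^\circ=\{x\in\Lambda:x+Q\subset\Lambda\}$ into its $|Q|$ residue
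classes modulo $l\Z^\nu$, some of which may be empty. For each class $C$ the
cubes $x+Q$, $x\in C$, are disjoint subsets of $\Lambda$. By subadditivity,
\[
S(\Phi^{(\Lambda)})\le\sum_{x\in C}S(\Phi^{(x+Q)})+(|\Lambda|-|Q||C|)\log d .
\]
Summing over the classes gives
\begin{equation}\label{eq:cover}
|Q|\,S(\Phi^{(\Lambda)})\le\sum_{x\in\Lambda^\circ}S(\Phi^{(x+Q)})
+|Q|\,(|\Lambda|-|\Lambda^\circ|)\log d .
\end{equation}
By nonnegativity and concavity of $S$, the sum on the right is at most
\[
\sum_{x\in\Lambda}S\big((\Phi\circ T(x))^{(Q)}\big)\le|\Lambda|\,S(\bar\Phi^{(Q)}).
\]
Now divide by $|Q||\Lambda|$.
\end{proof}

\begin{lemma}\label{dom}
Let $\Psi$ be ergodic, let $0<c<1$, and let $\n_k\to\infty$. If
$E_k\in\A_{\Lambda(\n_k)}$ are density operators with $cE_k\le D_{\n_k}$, then
\[
\limsup_{k\to\infty}\frac{S(E_k)}{|\n_k|}\le s(\Psi).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{dom}]
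Put $\Lambda_k=\Lambda(\n_k)$. Extend the state with density $E_k$ to a state
$\Phi_k$ on $\A^\infty$, say by taking the normalized trace on the other sites.
Let
\[
\bar\Phi_k=\frac1{|\Lambda_k|}\sum_{x\in\Lambda_k}\Phi_k\circ T(x),
\]
and let $\Phi$ be a weak-$*$ limit point of $(\bar\Phi_k)$. The state $\Phi$ is
invariant, because for every $y$
\[
\|\bar\Phi_k\circ T(y)-\bar\Phi_k\|\le2\,b(\Lambda_k,\{y\})\to0 .
\]
Let $F$ be finite and $0\le a\in\A_F$. Whenever $x+F\subset\Lambda_k$, the
hypothesis gives $c\,\Phi_k(T(x)a)\le\Psi(T(x)a)=\Psi(a)$. Averaging over
$x\in\Lambda_k$, we get
\[
c\,\bar\Phi_k(a)\le\Psi(a)+b(\Lambda_k,F)\,\|a\|,
\]
and hence $c\,\Phi(a)\le\Psi(a)$. Such $a$ are dense among the positive elements
of $\A^\infty$. Thus $\Phi'=(\Psi-c\Phi)/(1-c)$ is an invariant state, and
$\Psi=c\Phi+(1-c)\Phi'$. Extremality forces $\Phi=\Psi$. Since the state space
is weak-$*$ compact, it follows that $\bar\Phi_k\to\Psi$.

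Fix $Q=\{0,\dots,l-1\}^\nu$. Lemma \ref{tile} and the continuity of $S$ on the
states of $\A_Q$ give
\[
\limsup_{k\to\infty}\frac{S(E_k)}{|\n_k|}
\le\lim_{k\to\infty}\frac{S(\bar\Phi_k^{(Q)})}{|Q|}=\frac{S(\Psi^{(Q)})}{|Q|}.
\]
The right side tends to $s(\Psi)$ as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Put $R_\n=\sum_{\xi_i>0}\lambda_i\xi_i$. Then
\[
\sum_i\lambda_i|\xi_i|=2R_\n-\Big(\frac{S(D_\n)}{|\n|}-s\Big),
\]
and the bracket tends to $0$ by the definition of $s$. So it suffices to show
that $R_\n\to0$.

Suppose instead that $R_\n\ge2\eta>0$ along a sequence $\n\to\infty$. For these
$\n$ define
\[
t=\sum_{\xi_i>0}\lambda_i\in(0,1],\qquad E=\frac1t\sum_{\xi_i>0}\lambda_iq_i .
\]
Then $E$ is a density operator and $tE\le D_\n$. From
$-\log\lambda_i=|\n|(s+\xi_i)$ we get $S(E)=|\n|(s+R_\n/t)+\log t$. Since
$t\log t\ge-1$, all large $\n$ in the sequence satisfy
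\[
t\,\Big(\frac{S(E)}{|\n|}-s\Big)=R_\n+\frac{t\log t}{|\n|}\ge\eta .
\]
The first factor on the left is at most $1$, and the second is at most
$\log d<d$. Therefore
\[
\frac{S(E)}{|\n|}\ge s+\eta\qquad\text{and}\qquad t>\frac\eta d .
\]
This contradicts Lemma \ref{dom} with $c=\eta/d$.
\end{proof}

\begin{proof}[Proof of the Quantum Shannon-McMillan Theorem]
Let $p=\sum_{|\xi_i|\le\delta/2}q_i$. By Markov's inequality and Proposition
\ref{mean},
\[
1-\Psi(p)\le\frac2\delta\sum_i\lambda_i|\xi_i|\to0 .
\]
Choose $\mathbf N_\delta$ so that $\Psi(p)\ge1-\delta$ and
$\Psi(p)>e^{-\delta/2}$ whenever
$\Lambda(\n)\supseteq\Lambda(\mathbf N_\delta)$. This gives item 1. On the range
of $p$ the eigenvalues of $D_\n$ lie between $e^{-|\n|(s+\delta/2)}$ and
$e^{-|\n|(s-\delta/2)}$. Hence every projector $q\le p$ in $\A_{\Lambda(\n)}$
satisfies
\[
e^{-|\n|(s+\delta/2)}\tr q\le\Psi(q)\le e^{-|\n|(s-\delta/2)}\tr q .
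\]
For minimal $q$ we have $\tr q=1$, which gives item 2. Taking $q=p$ and using
$e^{-|\n|\delta/2}<\Psi(p)\le1$ gives item 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
Let $0<\delta<\min(\eps,1-\eps)$, let $\n$ be large, and take the projector $p$
just constructed. Items 1 and 3 give $\beta_{\eps,\n}\le|\n|(s+\delta)$.
Conversely, $p$ commutes with $D_\n$, so any projector $q$ with
$\Psi(q)\ge1-\eps$ satisfies
\[
1-\eps\le\tr(D_\n p\,q)+\tr(D_\n(\idn-p)\,q)\le e^{-|\n|(s-\delta)}\tr q+\delta .
\]
Thus $\beta_{\eps,\n}\ge|\n|(s-\delta)+\log(1-\eps-\delta)$. Let $\n\to\infty$
and then $\delta\to0$.
\end{proof}

\section{Comment}

An extension to amenable groups, along tempered F\o lner sequences, is suggested
at the end of \cite{bkss}. The proof above gives it along every F\o lner
sequence. The classical counterpart is Kieffer's theorem \cite{kieffer}.

Let $G$ be a countably infinite group with identity $e$. Let it act on
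$\bigotimes_{g\in G}\A$ by left translations, so that
$T(x)\A_\Lambda=\A_{x\Lambda}$. Define $b(\Lambda,F)$ with $xF$ in place of
$x+F$. Let $(\Lambda_k)$ be a right F\o lner sequence, that is,
$b(\Lambda_k,F)\to0$ for every finite $F$. This implies $|\Lambda_k|\to\infty$.
For invariant $\Psi$ put
\[
s(\Psi)=\inf_Q\frac{S(\Psi^{(Q)})}{|Q|},
\]
where $Q$ runs over the nonempty finite subsets of $G$. By invariance we may
require $e\in Q$.

Only the tiling in Lemma \ref{tile} needs a replacement. We use the usual
derivation of Shearer's inequality from strong subadditivity; compare \cite{dfr}
for the classical case. Fix a state $\Phi$ and nonempty finite sets $\Lambda$
and $Q\ni e$. Put $f(B)=S(\Phi^{(B)})$, with $f(\emptyset)=0$. Strong
subadditivity \cite{lr} states that $f(B\cup B')+f(B\cap B')\le f(B)+f(B')$.
Order $\Lambda$ linearly. For $B\subset\Lambda$ it follows that
\[
f(B)=\sum_{g\in B}\big[f(B\cap\Lambda_{\le g})-f(B\cap\Lambda_{<g})\big]
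\ge\sum_{g\in B}\big[f(\Lambda_{\le g})-f(\Lambda_{<g})\big].
\]
The sets $B_x=xQ\cap\Lambda$, $x\in G$, cover each point of $\Lambda$ exactly
$|Q|$ times. Summing over them gives $|Q|f(\Lambda)\le\sum_xf(B_x)$. For
$x\in\Lambda^\circ=\{x\in\Lambda:xQ\subset\Lambda\}$ we have $B_x=xQ$. The sizes
of the remaining $B_x$ add up to $|Q|(|\Lambda|-|\Lambda^\circ|)$. This proves
\eqref{eq:cover}, and hence \eqref{eq:tile}, for these $\Lambda$ and $Q$.

Taking $\Phi=\Psi$ in \eqref{eq:tile} shows that
$S(\Psi^{(\Lambda_k)})/|\Lambda_k|\to s(\Psi)$. In Lemma \ref{dom} we take the
infimum over $Q$ instead of letting $l\to\infty$. The rest of Section 3 is
unchanged. Thus Theorem \ref{main}, Proposition \ref{mean} and Corollary
\ref{beta} hold for every extremal $G$-invariant state, with $\Lambda_k$ and
$k\to\infty$ in place of $\Lambda(\n)$ and $\n\to\infty$.

\end{document}
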